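# High-order Accurate Inference on Manifolds without Edgeworth Expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Zhang proved that a studentized bootstrap for M-estimators on a Riemannian manifold approximates the laws of the Wald and intrinsic $t$-statistics with error $n^{-1+\xi}$, for every $\xi>0$, outside an event of probability $O(n^{-1})$. We give a short, self-contained proof. After one linear change of variables, the statistic and its bootstrap version are, up to a negligible error, the same function of two normalized sums. We compare these sums directly through their characteristic functions. The argument treats both statistics at once and uses no Edgeworth expansion or curvature estimate. It also gives the sharper error $(\log n)^{O(1)}/n$, allows retractions that are not of second order, and needs a weaker Cramér condition.

## 1. Introduction

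Let $X_1,\dots,X_n$ be independent observations with law $P$, and let $L(\theta,x)$ be a loss whose parameter ranges over a $p$-dimensional Riemannian manifold $\mathcal M$. The target $\theta_0$ is a nondegenerate critical point of the expected loss. Huang and Zhang [10] estimate it by Riemannian Newton iteration, and build confidence regions by bootstrapping a studentized statistic in a chart centered at the estimate.

Their main theorem [10, Theorem 3.6] states that, for the Wald statistic $W$, its bootstrap version $W^*$ and every $0<\xi<1/2$,
$$
\limsup_{n\to\infty}\ n\,\mathbb P\Big[\sup_{y\in\mathbb R}\big|\mathbb P^*(W^*\le y)-\mathbb P(W\le y)\big|>n^{-1+\xi}\Big]<\infty. \tag{1.1}
$$
Here $\mathbb P^*$ denotes probability given the data. The same holds for the intrinsic $t$-statistic when the frames of the charts are twice differentiable. The goal of this paper is an elementary proof of both statements.

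**Challenges in the Existing Proof.** The argument in [10] has three substantial parts. Charts with different centers are compared through the double exponential map and parallel transport of derivatives. Population and bootstrap Edgeworth expansions are then invoked, converted into chi-squared expansions for $W$, and matched coefficient by coefficient. Finally, the $t$-statistic needs a separate explicit expansion of the covariance estimate in a moving frame.

### 1.1. Our Contributions

Our proof replaces these parts by three observations.

First, in a fixed chart both statistics are approximately smooth functions of a pair of means. The geometry affects this function, but we never need to compute how.

Second, studentization implies an identity for the first derivative of the function. The identity supplies a linear change of variables after which the original and resampled statistics are the same function of two sums. The second moments of the summands agree to order $n^{-1}$ and their third moments to order $n^{-1/2}$, up to logarithms.

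Third, two such sums have nearly equal densities once a tiny Gaussian perturbation is added. Neither law has to be expanded.

Beyond calculus and Fourier inversion, we use only the inequalities of Markov, Chebyshev and Hoeffding. No result of [10] is used. In particular, the required convergence of the Newton iterates is proved here. Appendix A credits the earlier ideas on which we draw.

### 1.2. Preliminaries on Retractions

We identify a neighborhood of $\theta_0$ with a ball in $\mathbb R^p$ by normal coordinates, so that $\theta_0=0$ and $\mathsf{dist}(\theta_0,\theta)=|\theta|$.

A *retraction* is a family of diffeomorphisms $R_\theta$, each from a neighborhood of $0\in\mathbb R^p$ onto a neighborhood of $\theta$, with $R_\theta(0)=\theta$. Its *frame* is $E_\theta=\mathrm dR_\theta(0)$, and the map
$$r(\theta,v)=R_\theta(E_\theta^{-1}v)$$
is required to be smooth near the zero section of the tangent bundle. The frame itself need not be continuous. In [10] the frame is also orthogonal and the retraction is of second order. We use neither property.

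In our chart, $r(\theta,v)=\theta+v+O(|v|^2)$. The implicit function theorem gives a smooth $\rho$ near $(0,0)$ with $r(\theta,\rho(\theta,\theta'))=\theta'$. Hence
$$
R_\theta^{-1}(\theta')=E_\theta^{-1}\rho(\theta,\theta'),\qquad \rho(\theta,\theta')=\theta'-\theta+O(|\theta'-\theta|^2). \tag{1.2}
$$

### 1.3. Notation

We write $Qf=\int f\,\mathrm dQ$. The empirical law of the data is $P_n$, and that of $n$ independent draws from $P_n$ is $P_n^*$. The gradient and Hessian of $L(\cdot,x)$ in the fixed chart are $g_\theta(x)$ and $h_\theta(x)$. Throughout,
$$\lambda=\log n,\qquad \delta=\lambda/\sqrt n .$$
All statements are for sufficiently large $n$. Constants, including those in $O(\cdot)$, are deterministic and depend only on the model, the retraction and the direction $a$ introduced below.

## 2. Bootstrap Inference Using Extremum Estimators

We recall the procedure of [10] and then write it in the fixed chart.

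### 2.1. Riemannian Newton Iteration

For an empirical law $Q$, let $\mathsf g(x)$ be the gradient at $0$ of $u\mapsto L(R_\theta(u),x)$, and let $\mathsf H$ be the $Q$-average of its Hessian at $0$. The Newton update and the sandwich matrix are
$$
\mathcal N_Q(\theta)=R_\theta(-\mathsf H^{\dagger}Q\mathsf g),\qquad \Sigma^R_Q(\theta)=\mathsf H^{-1}\,Q(\mathsf g\mathsf g^\top)\,\mathsf H^{-1},
$$
where $\dagger$ denotes the Moore–Penrose inverse.

The estimate $\hat\theta_n$ is obtained by applying $\mathcal N_{P_n}$ a total of $\mathsf{burn}$ times to a point $\theta^{\rm initial}$, which may depend on the data. The resampled estimate $\hat\theta_n^*$ is obtained by applying $\mathcal N_{P_n^*}$ twice to $\hat\theta_n$.

### 2.2. Wald and Intrinsic $t$-Statistics

With $\hat\Sigma=\Sigma^R_{P_n}(\hat\theta_n)$ and a fixed nonzero $a\in\mathbb R^p$, put
$$
W=R^{-1}_{\hat\theta_n}(\theta_0)^\top\hat\Sigma^\dagger R^{-1}_{\hat\theta_n}(\theta_0),\qquad
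T=\frac{a^\top R^{-1}_{\hat\theta_n}(\theta_0)}{(a^\top\hat\Sigma a)^{1/2}} .
$$
Replacing $(P_n,\hat\theta_n,\theta_0)$ by $(P_n^*,\hat\theta_n^*,\hat\theta_n)$ defines $W^*$ and $T^*$. An undefined update leaves the point in place, and an undefined statistic is set to zero. These conventions matter only on events that the proof discards.

### 2.3. Coordinate Representations

By the chain rule, $\mathsf g=E_\theta^\top g_\theta$ and $\mathsf H=E_\theta^\top K_Q(\theta)E_\theta$, where
$$
K_Q(\theta)=Qh_\theta+\sum_{j=1}^p(Qg_\theta)_j\,\partial_v^2r_j(\theta,0)=Qh_\theta+O(|Qg_\theta|). \tag{2.1}
$$
When $K_Q(\theta)$ is invertible, it follows that
$$
\mathcal N_Q(\theta)=r\big(\theta,-K_Q(\theta)^{-1}Qg_\theta\big), \tag{2.2}
$$
and that $\Sigma_Q^R(\theta)=E_\theta^{-1}\Sigma_Q(\theta)E_\theta^{-\top}$ with
$$\Sigma_Q(\theta)=K_Q(\theta)^{-1}\,Q(g_\theta g_\theta^\top)\,K_Q(\theta)^{-1}.$$

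Put $b_\theta=E_\theta^{-\top}a$. Abbreviate $\rho=\rho(\hat\theta_n,0)$, $\Sigma=\Sigma_{P_n}(\hat\theta_n)$ and $b=b_{\hat\theta_n}$. If $\Sigma$ is invertible, (1.2) gives
$$
W=|\Sigma^{-1/2}\rho|^2,\qquad T=\frac{b^\top\rho}{(b^\top\Sigma b)^{1/2}}. \tag{2.3}
$$
The same formulas give $W^*$ and $T^*$, with $\rho(\hat\theta_n^*,\hat\theta_n)$, $\Sigma_{P_n^*}(\hat\theta_n^*)$ and $b_{\hat\theta_n^*}$. Thus the frame enters only through $b$.

## 3. Theoretical Distributional Guarantees

### 3.1. Assumptions

Let $Y=(g_0,h_0,g_0g_0^\top)$, and let $d\le p(p+2)$ be the rank of its covariance. After discarding a $P$-null set, we can write
$$Y=PY+J\zeta,\qquad P\zeta=0,\qquad P\zeta\zeta^\top=I_d,$$
where $J$ is an injective linear map.

**Assumption 3.1.** The following hold for $\theta$ in a neighborhood of $0$.

- **A.** The function $L(\cdot,x)$ is four times differentiable.
- **B.** For $1\le|\nu|\le4$, we have $P|\partial^\nu L(0,\cdot)|^{32}<\infty$ and $|\partial^\nu L(\theta,x)-\partial^\nu L(0,x)|\le\kappa(x)|\theta|$, where $P\kappa^{16}<\infty$.
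- **C.** We have $Pg_0=0$, and the matrices $Pg_0g_0^\top$ and $H=Ph_0$ are nonsingular.
- **D.** The vector $\zeta$ satisfies Cramér's condition $\limsup_{|t|\to\infty}|Pe^{it\cdot\zeta}|<1$.

Conditions A–C are those of [10, Assumption 3.1], read as they are used there. In particular, one function $\kappa$ serves for all $\theta$. The invertibility of $H$ is not listed in that assumption, but [10] requires it both to define the asymptotic covariance and in the proofs.

Condition D is weaker than its counterpart in [10], which imposes Cramér's condition on a longer vector containing the distinct entries of $Y$ and the third derivatives of $L$. Indeed, $\zeta$ is the image of that vector under a surjective affine map, and such maps preserve Cramér's condition.

### 3.2. Point Estimation Guarantees

Near $0$, the derivatives of $L(\cdot,x)$ of orders one to four are bounded by
$$m(x)=1+\kappa(x)+\sum_{1\le|\nu|\le4}|\partial^\nu L(0,x)|.$$
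Condition B gives $Pm^{16}<\infty$ and $P|\zeta|^{16}<\infty$.

Let $\mathcal F$ be the finite family consisting of $m^2$ and the entries of $\zeta$, $\partial^3L(0,\cdot)$ and $\partial_\theta(g_\theta g_\theta^\top)|_{\theta=0}$. Each member has a finite eighth moment. We call a law $Q$ *close* if
$$|Qf-Pf|\le2\delta\qquad\text{for all }f\in\mathcal F .$$

**Proposition 3.2.** Under Assumption 3.1 there is $c_0>0$ with the following property. Suppose that $|\theta^{\rm initial}|\le c_0$ and $\mathsf{burn}\ge2\log\log n$. If $P_n$ is close, then $(Q,\theta)=(P_n,\hat\theta_n)$ satisfies
$$\theta=O(\delta),\qquad Qg_\theta=O(\delta^4). \tag{3.1}$$
If $P_n^*$ is close as well, then $(P_n^*,\hat\theta_n^*)$ also satisfies (3.1).

The proof is in Appendix C.

### 3.3. High-order Accurate Distributional Guarantees

**Theorem 3.3.** Suppose that Assumption 3.1 holds, $\mathsf{dist}(\theta^{\rm initial},\theta_0)\le c_0$ and $\mathsf{burn}\ge2\log\log n$. Let $R$ be any retraction.

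1. There is a constant $C$ such that
$$
\mathbb P\Big[\sup_{y\in\mathbb R}\big|\mathbb P^*(W^*\le y)-\mathbb P(W\le y)\big|>\frac{C(\log n)^{d+2}}{n}\Big]\le\frac Cn .
$$
2. If $\theta\mapsto E_\theta^{-1}$ is twice differentiable near $\theta_0$, the same bound holds for $T^*$ and $T$, for every $a\ne0$.

This contains both parts of [10, Theorem 3.6]. For each $\xi>0$ we have $C(\log n)^{d+2}\le n^\xi$ eventually, which gives (1.1). For the $t$-statistic, [10] assumes that the columns of $E_\theta^{-1}\Pi_\theta E_0$ are twice differentiable, where $\Pi_\theta$ is parallel transport from $\theta_0$ to $\theta$. Since $\Pi_\theta$ is smooth and invertible, that is equivalent to the hypothesis of part 2.

The theorem is proved in Appendix B.

## 4. A Specific Application

**Example 4.1 (Gaussian location on a sphere).** Let $\mathcal M=\mathbb S^p$ with $p\ge2$, let $X\sim N(\theta_0,I_{p+1})$, and let $L$ be half the squared Euclidean distance. Write $\varepsilon_0$ for the normal component of $X-\theta_0$ and $\varepsilon\in\mathbb R^p$ for its tangential component. Then
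$$g_0=-\varepsilon,\qquad h_0=(1+\varepsilon_0)I_p .$$
All derivatives of $L$ are linear in $x$, and conditions A–C hold. The off-diagonal entries of $h_0$ vanish, so Cramér's condition fails for any vector that lists them.

Condition D nevertheless holds. Up to an additive constant, $t\cdot\zeta$ is a linear form plus a quadratic form in $(\varepsilon_0,\varepsilon)$, and these depend linearly and injectively on $t$. Let $\alpha_j$ be the eigenvalues of the quadratic form, and let $u_j$ be the coefficients of the linear form in an orthonormal eigenbasis. Then
$$|Pe^{it\cdot\zeta}|=\prod_j(1+4\alpha_j^2)^{-1/4}\exp\Big(-\frac{u_j^2}{2(1+4\alpha_j^2)}\Big)\longrightarrow0\qquad(|t|\to\infty).$$
Hence Theorem 3.3 applies to this model.

## 5. Conclusion and Discussions

The accuracy of this bootstrap comes from two facts. The resampled statistic has the same quadratic part as the original one to leading order, and studentization aligns their linear parts. Any quadratic term caused by the retraction or the frame is therefore reproduced automatically. This is why a second-order retraction is not needed.

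We have not optimized the power of the logarithm. It depends on $d$, and the argument is confined to fixed dimension, as is [10].

## Appendix A. Related Literature

The procedure and the theorem are due to Huang and Zhang [10], whose proof is the only earlier one we know. We follow them in working in a chart at $\theta_0$ and in noting that the frame cancels in $W$. Pivotal bootstrap regions for Fréchet means in a fixed chart appear in [4]. The Euclidean $k$-step bootstrap is analyzed in [2], and Appendix C adapts the standard argument for quadratic convergence [1].

Replacing an M-estimator by an implicit function of averaged derivatives is a device of Bhattacharya and Ghosh [3], also used in [10]. The classical route from there compares two Edgeworth expansions [8, 11]; see [12] for a version that is uniform over distributions. From this tradition we borrow the control of the empirical characteristic function, the smoothing, and the splitting of the Fourier integral [5, 8]. The truncation in Lemma D.1 is the usual one for Fuk–Nagaev inequalities [7].

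Comparing two sums directly through their moments goes back to Lindeberg. Zhilova [13, 14] develops higher-order comparisons over balls and half-spaces and applies them to the bootstrap. Cattaneo, Masini and Underwood [6] obtain bootstrap couplings by approximate moment matching, with rates near $n^{-1/4}$ and $n^{-1/3}$ in fixed dimension and no Cramér condition. Lemma D.2 is a Fourier comparison in the same spirit. Cramér's condition and the change of variables in Section B.3 are what allow it to reach order $n^{-1}$, up to logarithms, for the nonlinear statistics considered here.

## Appendix B. Proof of Main Result

We prove both parts together. In part 1, set
$$k=p,\qquad \tau(u)=|u|,\qquad U=\sqrt{nW},\qquad U^*=\sqrt{nW^*}.$$
In part 2, set
$$k=1,\qquad \tau(u)=u,\qquad U=\sqrt n\,T,\qquad U^*=\sqrt n\,T^*.$$
It suffices to compare the distribution functions of $U$ and $U^*$.

### B.1. The Statistics as a Smooth Function of Two Means

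For $z\in\mathbb R^d$, write $PY+Jz=(\bar g_z,\bar h_z,\bar v_z)$. Define the deterministic polynomials
$$
G(\theta,z)=\bar g_z+\bar h_z\theta+\tfrac12\,P\partial^3L(0,\cdot)[\theta,\theta],\qquad
V(\theta,z)=\bar v_z+P\partial_\theta(g_\theta g_\theta^\top)\big|_{0}[\theta].
$$
Let $Q$ be close and put $z=Q\zeta$. Then $z=O(\delta)$, $QY=PY+Jz$ and $Qm^2=O(1)$. For $\theta=O(\delta)$, Taylor's theorem gives
$$
\begin{aligned}
Qg_\theta&=G(\theta,z)+O(\delta^3),\\
Qh_\theta&=\partial_\theta G(\theta,z)+O(\delta^2),\\
Qg_\theta g_\theta^\top&=V(\theta,z)+O(\delta^2).
\end{aligned}\tag{B.1}
$$
In each line we have replaced $Q$ by $P$ in the top Taylor coefficient, which changes that coefficient by $O(\delta)$.

Since $G(0,0)=0$ and $\partial_\theta G(0,0)=H$, there is a smooth $F$ near $0$ with $F(0)=0$ and $G(F(z),z)=0$. Put
$$D(z)=\partial_\theta G(F(z),z),\qquad \Omega(z)=D(z)^{-1}V(F(z),z)D(z)^{-1}.$$
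Both matrices are smooth and symmetric, and $\Omega$ is positive definite near $0$.

Suppose that $Q$ is close and $(Q,\theta)$ satisfies (3.1). By (B.1),
$$(H+O(\delta))(\theta-F(z))=G(\theta,z)-G(F(z),z)=O(\delta^3).$$
Together with (2.1) and (B.1), this yields
$$
\theta=F(z)+O(\delta^3),\qquad \Sigma_Q(\theta)=\Omega(z)+O(\delta^2). \tag{B.2}
$$
In part 2, let $\beta(z)$ be the first-order Taylor polynomial of $b_\theta$ at $0$, evaluated at $F(z)$. Then $\beta$ is smooth and $\beta(0)\neq0$. Twice differentiability and (B.2) give $b_\theta=\beta(z)+O(\delta^2)$.

Define a smooth $k\times p$ matrix $\Lambda(z)$ by
$$\Lambda=\Omega^{-1/2}\quad\text{(part 1)},\qquad \Lambda=\beta^\top/(\beta^\top\Omega\beta)^{1/2}\quad\text{(part 2)}.$$
In both cases $\Lambda\Omega\Lambda^\top=I_k$. Finally, set
$$\Phi(z',z)=\Lambda(z')\,\rho\big(F(z'),F(z)\big).$$
This function is smooth near $(0,0)$, does not depend on $n$, and vanishes when $z'=z$.

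In (2.3) the factor $\rho$ is $O(\delta)$, and (B.2) determines it up to $O(\delta^3)$. Its multiplier is bounded and is determined up to $O(\delta^2)$. Hence, by Proposition 3.2,
$$
U=\sqrt n\,\tau\big(\Phi(P_n\zeta,0)\big)+O(\lambda^3/n),\qquad
U^*=\sqrt n\,\tau\big(\Phi(P_n^*\zeta,P_n\zeta)\big)+O(\lambda^3/n). \tag{B.3}
$$
The first relation holds when $P_n$ is close, and the second when $P_n^*$ is close too.

**The effect of studentization.** Let $A(z)$ be the derivative of $\Phi$ in its first argument at $(z,z)$. By (1.2) and implicit differentiation,
$$A(z)=-\Lambda(z)F'(z)=\Lambda(z)D(z)^{-1}\,\partial_zG(F(z),z).$$
Let $Q\in\{P,P_n\}$ be close, and put $z=Q\zeta$ and $\theta=F(z)$. Since $G$ is affine in $z$ and $G(\theta,z)=0$,
$$\partial_zG(\theta,z)\,(\zeta(x)-z)=G(\theta,\zeta(x))=g_\theta(x)+O(\delta^2m(x)).$$
Multiply on the left by $\Lambda D^{-1}$ and take second moments under $Q$. The last line of (B.1) then gives
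$$
A(z)\operatorname{Cov}_Q(\zeta)A(z)^\top=\Lambda\Omega\Lambda^\top+O(\delta^2)=I_k+O(\delta^2). \tag{B.4}
$$
Taking $Q=P$ and letting $n\to\infty$ shows that $A(0)$ has orthonormal rows. We are free to replace $\zeta$ at the outset by a fixed orthogonal transform of it, so we may assume that
$$A(0)=(I_k\ \ 0).$$

### B.2. The Good Event

Let $\varphi(t)=Pe^{it\cdot\zeta}$ and $\varphi_n(t)=P_ne^{it\cdot\zeta}$. Let $\mathcal E_n$ be the event on which:

- (a) $|P_nf-Pf|\le\delta$ for every $f\in\mathcal F$ and every monomial $f$ of degree two or three in $\zeta$;
- (b) $P_nf^4\le Pf^4+1$ for every $f\in\mathcal F$;
- (c) $|\varphi_n(t)-\varphi(t)|\le2\delta$ for every $t\in\delta\mathbb Z^d$ with $|t|\le3n$.

Conditions (a) and (b) fail with probability $O(1/n)$, by Lemma D.1 and Chebyshev's inequality respectively.

For (c), recall Hoeffding's inequality [9]: an average of $n$ independent variables in $[-1,1]$ deviates from its mean by more than $\delta$ with probability at most $2e^{-n\delta^2/2}$. Applied to real and imaginary parts, it bounds the failure probability by $O(n^{3d/2}e^{-\lambda^2/2})$. Therefore $\mathbb P(\mathcal E_n^c)=O(1/n)$.

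On $\mathcal E_n$ the law $P_n$ is close. By (b) and Lemma D.1 applied to draws from $P_n$, the law $P_n^*$ is close with conditional probability $1-O(1/n)$. Moreover, $\varphi$ and $\varphi_n$ are $O(1)$-Lipschitz by (a), so (c) gives
$$\sup_{|t|\le2n}|\varphi_n(t)-\varphi(t)|=O(\delta). \tag{B.5}$$

### B.3. A Linear Change of Variables

Fix a sample in $\mathcal E_n$. Put $z=P_n\zeta$ and $\Gamma=\operatorname{Cov}_{P_n}(\zeta)=I_d+O(\delta)$. We construct a matrix $B$ such that
$$
B=I_d+O(\delta),\qquad A(0)B=A(z),\qquad B\Gamma B^\top=I_d+O(\delta^2). \tag{B.6}
$$
Let $B_1=I_d+O(\delta)$ be the identity matrix with its first $k$ rows replaced by $A(z)$. Write $B_1\Gamma B_1^\top=I_d+\Delta$, in blocks of sizes $k$ and $d-k$. Then $\Delta$ is symmetric, $\Delta=O(\delta)$, and $\Delta_{11}=O(\delta^2)$ by (B.4). Set
$$
B=\begin{pmatrix}I_k&0\\-\Delta_{21}&I_{d-k}-\tfrac12\Delta_{22}\end{pmatrix}B_1 .
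$$
The left factor preserves the first $k$ rows of $B_1$ and cancels the other three blocks of $\Delta$ up to $O(\delta^2)$. This proves (B.6).

The functions $u\mapsto\Phi(z+u,z)$ and $u\mapsto\Phi(Bu,0)$ vanish at $0$ and have the same first derivative there. Their second derivatives at $0$ differ by $O(\delta)$, and their third derivatives are bounded. They therefore differ by $O(\delta^3)$ when $u=O(\delta)$. Define
$$
\psi(s)=\sqrt n\,\Phi(s/\sqrt n,0),\qquad S=\sqrt n\,P_n\zeta,\qquad S^*=\sqrt n\,B(P_n^*\zeta-z).
$$
Then (B.3) becomes
$$
U=\tau(\psi(S))+O(\lambda^3/n),\qquad U^*=\tau(\psi(S^*))+O(\lambda^3/n), \tag{B.7}
$$
with $S=O(\lambda)$ and $S^*=O(\lambda)$. The starred assertions hold whenever $P_n^*$ is close. The same deterministic function $\psi$ now appears in both relations.

Given the data, $S^*$ is a normalized sum of $n$ independent copies of $\zeta^*=B(\zeta(X^*)-z)$, where $X^*\sim P_n$. This vector is centered, and its covariance is $I_d+O(\delta^2)$ by (B.6). By (a) its third moments are within $O(\delta)$ of those of $\zeta$, and by (b) its fourth moments are bounded.

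For $|t|\le n$, its characteristic function has modulus
$$|\varphi_n(B^\top t)|\le\sup_{|t'|\ge|t|/2}|\varphi(t')|+O(\delta),$$
by (B.5) and $|t|/2\le|B^\top t|\le2|t|$. Thus $\zeta^*$ satisfies the hypotheses of Lemma D.2, uniformly on $\mathcal E_n$.

### B.4. Proof of Theorem 3.3

Let $Z$ be an independent standard Gaussian vector in $\mathbb R^d$. Let $q$ be the unconditional density of $S+Z/n$, and let $q^*$ be the conditional density of $S^*+Z/n$. On $\mathcal E_n$, Lemma D.2 gives
$$\sup q=O(1),\qquad \sup|q-q^*|=O(\delta^2). \tag{B.8}$$

Let $\mathcal B=\{s:|s|\le C_1\lambda\}$ for a sufficiently large constant $C_1$. On $\mathcal B$, the derivative of $\psi$ is $(I_k\ \ 0)+O(\delta)$. Also, $|Z|\le\lambda$ with probability $1-O(1/n)$. By (B.7), there is therefore a deterministic $w=O(\lambda^3/n)$ such that
$$S+Z/n\in\mathcal B\qquad\text{and}\qquad|U-\tau(\psi(S+Z/n))|\le w$$
with probability $1-O(1/n)$. Writing $\mathcal B_y=\{s\in\mathcal B:\tau(\psi(s))\le y\}$, we obtain
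$$
\int_{\mathcal B_{y-w}}q-O(1/n)\le\mathbb P(U\le y)\le\int_{\mathcal B_{y+w}}q+O(1/n).
$$
On $\mathcal E_n$, the same bounds hold for $\mathbb P^*(U^*\le y)$ with $q^*$ in place of $q$. Hence (B.8) yields
$$
|\mathbb P^*(U^*\le y)-\mathbb P(U\le y)|\le C\Big(\operatorname{vol}(\mathcal B_{y+w}\setminus\mathcal B_{y-w})+\delta^2\operatorname{vol}(\mathcal B)+\frac1n\Big). \tag{B.9}
$$

It remains to bound the first volume. The map $s\mapsto(\psi(s),s_{k+1},\dots,s_d)$ fixes $0$ and has derivative $I_d+O(\delta)$ on the convex set $\mathcal B$. It is therefore injective there, with Jacobian at least $1/2$. It sends $\mathcal B_{y+w}\setminus\mathcal B_{y-w}$ into
$$\{v\in\mathbb R^d:\ |v|\le2C_1\lambda,\ \ |\tau(v_1,\dots,v_k)-y|\le w\}.$$
This set is the intersection of a ball with a slab or cylindrical shell of thickness at most $2w$. Its volume is $O(w\lambda^{d-1})$, uniformly in $y$.

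Thus on $\mathcal E_n$ the right side of (B.9) is
$$O(w\lambda^{d-1}+\delta^2\lambda^d)=O(\lambda^{d+2}/n)$$
for all $y$. Since $\mathbb P(\mathcal E_n^c)=O(1/n)$, both parts of the theorem follow. ∎

## Appendix C. Convergence of the Newton Iterations

**Proof of Proposition 3.2.** Let $Q$ be a close empirical law, and put $e(\theta)=|Qg_\theta|$. Taylor's theorem and (2.1) give, near $0$,
$$Qg_\theta=H\theta+O(\delta+|\theta|^2),\qquad K_Q(\theta)=H+O(\delta+|\theta|).$$
Hence there is a fixed $\epsilon>0$ such that, for $|\theta|\le\epsilon$, the update (2.2) is defined and
$$
K_Q(\theta)^{-1}=O(1),\qquad e(\theta)\le C(|\theta|+\delta),\qquad|\theta|\le C(e(\theta)+\delta). \tag{C.1}
$$
By (2.2), the step $\mathcal N_Q(\theta)-\theta$ equals $-K_Q(\theta)^{-1}Qg_\theta+O(e(\theta)^2)$. In particular it is $O(e(\theta))$, and (2.1) gives
$$Qg_\theta+Qh_\theta\,(\mathcal N_Q(\theta)-\theta)=O(e(\theta)^2). \tag{C.2}$$

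Let $\mathcal D=\{\theta:|\theta|\le\epsilon,\ e(\theta)\le\eta\}$, where $\eta>0$ is a small constant. For $\theta\in\mathcal D$, (C.1) gives $|\mathcal N_Q(\theta)|=O(\eta+\delta)\le\epsilon$. The second derivatives of $Qg_\theta$ are bounded on $\{|\theta|\le\epsilon\}$, so (C.2) implies
$$e(\mathcal N_Q(\theta))\le C_2\,e(\theta)^2,$$
with $C_2$ independent of $\eta$. Take $\eta\le1/(2C_2)$. Then $\mathcal N_Q$ maps $\mathcal D$ into itself, and
$$
C_2\,e(\mathcal N_Q^{\,j}(\theta))\le(C_2\,e(\theta))^{2^j}\le2^{-2^j}\qquad(\theta\in\mathcal D). \tag{C.3}
$$
By (C.1), $\mathcal D$ contains a ball $\{|\theta|\le c_0\}$, with $c_0$ independent of $Q$ and $n$.

First take $Q=P_n$ and $j=\mathsf{burn}$. Then $2^j\ge(\log n)^{2\log2}\ge2\log_2n$ for large $n$. So $e(\hat\theta_n)=O(n^{-2})=O(\delta^4)$, and $\hat\theta_n=O(\delta)$ by (C.1).

Next take $Q=P_n^*$. The starting point $\hat\theta_n$ has $e(\hat\theta_n)=O(\delta)$ by (C.1). The first inequality of (C.3) with $j=2$ gives $e(\hat\theta_n^*)=O(\delta^4)$, and (C.1) gives $\hat\theta_n^*=O(\delta)$. ∎

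## Appendix D. Auxiliary Lemmas

**Lemma D.1.** Let $f_1,\dots,f_n$ be i.i.d. real random variables with $\mathbb Ef_1^4\le M$. Their average deviates from $\mathbb Ef_1$ by more than $\delta$ with probability at most $C_M/n$, where $C_M$ depends only on $M$.

*Proof.* Replacing $M$ by $16M$, we may assume that $\mathbb Ef_1=0$. Put $\tilde f_i=f_i\mathbf 1\{|f_i|\le\sqrt n\}$. The probability that $\tilde f_i\ne f_i$ for some $i$ is at most $\mathbb Ef_1^4/n$. Also $|\mathbb E\tilde f_1|\le\mathbb Ef_1^2/\sqrt n$. Since $e^u\le1+u+u^2$ on $[-1,1]$,
$$\mathbb Ee^{\pm\tilde f_1/\sqrt n}\le1+2\,\mathbb Ef_1^2/n .$$
Markov's inequality gives $\mathbb P\big(\pm\sum_i\tilde f_i>\sqrt n\log n\big)\le e^{2\mathbb Ef_1^2}/n$. ∎

**Lemma D.2.** Let $\zeta\in\mathbb R^d$ be a fixed centered random vector with identity covariance and finite fourth moment, satisfying Cramér's condition. Let $\varphi$ be its characteristic function, and put $\gamma(c)=\sup_{|t|\ge c}|\varphi(t)|$. Let $\zeta^*$ be a centered random vector, possibly depending on $n$, with characteristic function $\varphi_*$. Suppose that
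$$
\operatorname{Cov}(\zeta^*)=I_d+O(\delta^2),\qquad \mathbb E(\zeta^*)^{\otimes3}=\mathbb E\zeta^{\otimes3}+O(\delta),\qquad \mathbb E|\zeta^*|^4=O(1),
$$
and that $|\varphi_*(t)|\le\gamma(|t|/2)+O(\delta)$ for $|t|\le n$.

Let $S$ and $S^*$ be $n^{-1/2}$ times sums of $n$ independent copies of $\zeta$ and $\zeta^*$, and let $Z$ be an independent standard Gaussian vector. Then the densities $q$ of $S+Z/n$ and $q^*$ of $S^*+Z/n$ satisfy
$$\sup q=O(1),\qquad\sup|q-q^*|=O(\delta^2).$$
The constants, and the size of $n$ required, depend only on the law of $\zeta$ and the constants in the hypotheses.

*Proof.* We first note that $\gamma(c)<1$ for every $c>0$. Otherwise, continuity and Cramér's condition give $|\varphi(t)|=1$ for some $t\ne0$. Then $t\cdot\zeta$ is almost surely constant modulo $2\pi$, so $|\varphi(jt)|=1$ for all integers $j$. This contradicts Cramér's condition.

The Fourier transforms of $q$ and $q^*$ are
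$$\varphi(t/\sqrt n)^n\,e^{-|t|^2/(2n^2)}\qquad\text{and}\qquad\varphi_*(t/\sqrt n)^n\,e^{-|t|^2/(2n^2)}.$$
By Taylor's theorem, there is a fixed $c>0$ such that, for $|t|\le c$,
$$
|\varphi(t)|,\ |\varphi_*(t)|\le e^{-|t|^2/4},\qquad|\varphi(t)-\varphi_*(t)|\le C\big(\delta^2|t|^2+\delta|t|^3+|t|^4\big).
$$
We split the frequencies into three ranges.

- For $|t|\le c\sqrt n$, both transforms are bounded in modulus by $e^{-|t|^2/4}$. Using $|u^n-v^n|\le n|u-v|\max(|u|,|v|)^{n-1}$ and $n^{-1/2}\le\delta$, their difference is at most $C\delta^2(1+|t|^4)e^{-|t|^2/8}$.
- For $c\sqrt n<|t|\le n^{3/2}$, both $n$-th powers are bounded by $\gamma_1^n$, where $\gamma_1=(1+\gamma(c/2))/2<1$. The modulus of each transform has integral $O(n^d\gamma_1^n)$ over this range.
- For $|t|>n^{3/2}$, the Gaussian factor is at most $e^{-n/4}e^{-|t|^2/(4n^2)}$. The modulus of each transform has integral $O(n^de^{-n/4})$ over this range.

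Thus the transform of $q$ has $L^1$ norm $O(1)$, and that of $q-q^*$ has $L^1$ norm $O(\delta^2)$. Fourier inversion completes the proof. ∎
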